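# Dawid's theorem on coherent discrepancies, and its converse, from two inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Dawid characterised the discrepancies that arise from decision problems and proved that their expected value is minimised at the mean. He stated, without proof, a converse under regularity and differentiability conditions. We give a short, self-contained proof of the whole equivalence. The forward direction is one equation. The converse follows by adding two optimality inequalities and telescoping. It uses no derivatives, subgradients or functional equations, and works in any dimension. The only continuity required is at the boundary of the domain, where an example shows that some condition is necessary.

## 1. Statement

Let $\mathcal P$ be a convex set of distributions on a space $\mathcal Z$. Throughout, $X$ is a random element of $\mathcal P$ whose mean $M=EX$ lies in $\mathcal P$. Dawid [1] assumes that every such mean lies in $\mathcal P$, so his setting is included. As in [1], the functions we integrate are assumed measurable.

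A function $F:\mathcal P\to(-\infty,\infty]$ is **affine** if $EF(X)$ exists and equals $F(M)$ for every $X$.

A **decision problem** is a family of affine functions $L(\cdot,a)$, indexed by acts $a$, such that
$$H(P)=\min_a L(P,a)=L(P,a(P))$$
is finite and attained at a chosen Bayes act $a(P)$.

Ordinary expected losses $L(P,a)=\int L(z,a)\,dP(z)>-\infty$ are affine, by Tonelli's theorem applied to the positive and negative parts of the loss. In the other direction we follow the convention of [1, §9]: either real affine functions are assumed to be expectations, or they are accepted as expected losses in their own right.

A **discrepancy** is a function $D:\mathcal P^2\to[0,\infty]$ with $D(P,P)=0$. Write $C(X)=ED(X,M)$, and consider four properties.

- **(a) Coherence.** $D(P,Q)=L(P,a(Q))-H(P)$ for some decision problem.
- **(b) Affine differences.** $D(\cdot,Q)-D(\cdot,Q_0)$ is affine for all $Q,Q_0$.
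- **(c) Decomposition.** $ED(X,Q)=C(X)+D(M,Q)$ for all $X,Q$.
- **(d) A-coherence.** For every $X$, the function $Q\mapsto ED(X,Q)$ is minimised at $Q=M$.

The converse needs a boundary condition.

**(B)** For all $M,Q\in\mathcal P$, either the segment from $M$ to $Q$ can be prolonged beyond $Q$ within $\mathcal P$, or
$$D(P,Q)\le\liminf_{n\to\infty}D\Big(P,\frac{M+nQ}{1+n}\Big)\qquad\text{for all }P\in\mathcal P.$$

Condition (B) holds if $D$ is continuous in its second argument along segments, and in particular if it is differentiable. It holds for *every* $D$ if all segments can be prolonged, as in the open simplex.

> **Theorem.** Let $D$ be a discrepancy.
>
> 1. Always, (a) ⇒ (c) ⇒ (d).
> 2. If $D$ is finite, then (a) ⇔ (b).
> 3. If $D$ is finite and satisfies (B), then (d) ⇒ (c). If also $C(X)<\infty$ for all $X$, then all four properties are equivalent.

Part 1 contains Dawid's Theorem 11.1, the only result labelled a theorem in [1]. Part 2 is his characterisation (11.1), with finiteness ensuring that the differences are defined. Part 3 is the converse announced at the end of his §11.1, with explicit hypotheses.

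For coherent $D$, the condition $C(X)<\infty$ says that $EH(X)$ is finite, which Dawid takes to hold throughout (§3). It can be dropped when $\mathcal Z$ is finite (see §4 below).

## 2. Previous work and what is new

**The forward direction.** Dawid proves (a) ⇒ (d) by passing through (b) with an auxiliary distribution $Q_0$. Identity (c) is well known. It is essentially Lemma 7.1 of [1], and it underlies the standard proof that means minimise expected Bregman divergence [3].

**The converse.** This is the substantial direction, and it goes back to Savage [2]. Dawid refers to a 1994 work of his, which I have not seen, for a differentiable version. Banerjee, Guo and Wang [3] prove it in $\mathbb R^d$ under smoothness assumptions. They show that a gradient of the loss is affine in the outcome, and then integrate to construct a convex potential. Abernethy and Frongillo [4] treat general linear properties.

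The most general earlier result I know is that of Frongillo and Kash [5]. They remove differentiability, on the relative interior, by representing scores through convex functions and their subgradients. My descriptions of the methods in [2–5] are from memory.

**What is new.** The contribution is the proof of Part 3. It compares $X$ with the constant $M$ after mixing each with the same point mass, and this gives (c) directly. No convex potential is constructed and no representation theorem is used. The same argument covers infinite-dimensional domains, arbitrary random elements, non-unique minimisers and, under (B), boundary points.

The telescoping step is a classical device. It is familiar from revenue equivalence [6] and from the fact that a subdifferential determines a convex function up to a constant [7, §24]. I have not seen it used to prove this theorem in this way.

**What is not claimed.** The known proofs of Parts 1 and 2 already take only a few lines, and I claim no new idea for them. The proof of Part 1 below drops $Q_0$ and the detour through (b). It therefore also covers infinite discrepancies, for which the differences in (b) may be undefined. The proof of Part 2 is essentially Dawid's.

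## 3. Proof

### Part 1

Since $L(\cdot,a(Q))$ is affine,
$$ED(X,Q)=L(M,a(Q))-EH(X)=D(M,Q)+\{H(M)-EH(X)\}.\tag{1}$$
No $\infty-\infty$ occurs, because $H(X)\le L(X,a(M))$ and the latter has finite mean $H(M)$.

Setting $Q=M$ identifies the term in braces as $C(X)$. This proves (c), and (c) implies (d) because $D\ge0$. ∎

### Part 2

Under (a), the difference in (b) is $L(\cdot,a(Q))-L(\cdot,a(Q_0))$, which is affine.

Under (b), fix $Q_0$, take the acts to be the elements of $\mathcal P$, and set
$$L(P,Q)=D(P,Q)-D(P,Q_0).$$
Then $a(P)=P$ is a Bayes act and $L(P,Q)-L(P,P)=D(P,Q)$. ∎

### Part 3

Assume (d) and fix $X$. If $C(X)=\infty$, then (d) makes both sides of (c) infinite. So suppose $C(X)<\infty$.

Fix $R\in\mathcal P$, and put
$$f(Q)=ED(X,Q),\qquad g(Q)=D(M,Q),\qquad r(Q)=D(R,Q),$$
$$Q_s=\frac{M+sR}{1+s}\qquad(s\ge0).$$

Toss an independent coin and, with probability $s/(1+s)$, replace $X$ by $R$. The result has mean $Q_s$. The same is true if we start from the constant $M$ instead of $X$. Hence, by (d),
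$$Q_s\ \text{ minimises both }\ f+sr\ \text{ and }\ g+sr.\tag{2}$$
In particular $f(Q_s)\le f(M)+s\,r(M)<\infty$. For all $s,t\ge0$, (2) gives
$$
\begin{aligned}
f(Q_t)+t\,r(Q_t)&\le f(Q_s)+t\,r(Q_s),\\
g(Q_s)+s\,r(Q_s)&\le g(Q_t)+s\,r(Q_t).
\end{aligned}
$$
Add these, and write $h(s)=f(Q_s)-g(Q_s)$:
$$h(t)-h(s)\le(t-s)\{r(Q_s)-r(Q_t)\}.$$
The right side is symmetric in $s$ and $t$, so it also bounds $|h(t)-h(s)|$. Summing over $n$ equal steps from $0$ to $t$ gives
$$|h(t)-h(0)|\le\frac tn\{r(M)-r(Q_t)\}\longrightarrow0\qquad(n\to\infty).$$
Since $h(0)=C(X)$, we have proved
$$f(Q_t)=C(X)+g(Q_t)\qquad\text{for all }t\ge0.\tag{3}$$
As $R$ was arbitrary, this is (c) at every $Q$ such that the segment from $M$ can be prolonged beyond $Q$.

For any other $Q$, take $R=Q$. Then $r(Q)=0$ and $r\geq 0$, so (2) gives $f(Q_n)\le f(Q)$. Condition (B) and Fatou's lemma give $f(Q)\le\liminf f(Q_n)$. Thus $f(Q_n)\to f(Q)$, and likewise $g(Q_n)\to g(Q)$. Passing to the limit in (3) proves (c).

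Finally, if $C(X)$ is always finite, subtracting two instances of (c) gives (b). Parts 1 and 2 then close the cycle (a) ⇒ (d) ⇒ (c) ⇒ (b) ⇒ (a). ∎

## 4. Scope and sharpness

**Finite mixtures.** The theorem and its proof hold verbatim if only finitely valued $X$ are admitted, both in (c) and (d) and in the definition of "affine". For finite $D$, the condition $C(X)<\infty$ is then automatic, and $\mathcal P$ may be any convex subset of a real vector space.

If $\mathcal Z$ is finite, a real function that is affine for finite mixtures has the form $P\mapsto\sum_z u(z)P(z)$. It is therefore an expectation, and is affine for all mixtures. So for finite $\mathcal Z$ we need neither the integrability hypothesis nor the convention of [1, §9].

**The Bregman form.** Let $D$ be a finite discrepancy on an open convex subset of $\mathbb R^d$, satisfying (d) for finitely valued $X$. Fix $y_0$ and put $\varphi=D(\cdot,y_0)$. By the theorem, $D(\cdot,y)-\varphi$ is affine, and its value at $y$ is $-\varphi(y)$. Hence
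$$D(x,y)=\varphi(x)-\varphi(y)-\langle v_y,x-y\rangle$$
for some vector $v_y$. Since $D\ge0$, the vector $v_y$ is a subgradient of $\varphi$ at $y$, for every $y$, and so $\varphi$ is convex. This is the Bregman representation of [2, 3], obtained with no smoothness assumption.

**Condition (B) cannot be omitted.** Identify the distributions on two points with $[0,1]$. Let
$$D(p,q)=(p-q)^2\quad(q>0),\qquad D(p,0)=2p^2.$$
If $M>0$, then
$$ED(X,q)\ge E(X-q)^2\ge E(X-M)^2=ED(X,M).$$
If $M=0$, then $X=0$ almost surely and $ED(X,M)=0$. So (d) holds. But $D(p,0)-D(p,1)=p^2+2p-1$ is not affine, so $D$ is not coherent.

**Three values suffice, but two do not.** To prove (c) for two-valued $X$, we used (d) only for random elements with at most three values. This gives (b) for two-point mixtures, and hence for all finite mixtures by induction.

Assuming (d) only for two-valued $X$ is not enough. On the distributions over three points, take $D(P,Q)=\|P-Q\|_1^2$. Let $X$ equal $P$ with probability $t$ and $P'$ otherwise. Put $u=\|P-Q\|_1$ and $v=\|P'-Q\|_1$. Then
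$$ED(X,Q)=tu^2+(1-t)v^2\ge t(1-t)(u+v)^2\ge t(1-t)\|P-P'\|_1^2=ED(X,M).$$
Yet $D(P,\delta_1)-D(P,\delta_2)=4(1-p_1)^2-4(1-p_2)^2$ is not affine.

## 5. The equivalence of the design criteria

Dawid's main application is that the design criteria built from loss, scoring rule, uncertainty, discrepancy and dependence all select the same experiments. He shows this by repeated backward induction. It also follows from one use of (c).

Fix a decision problem, with associated $H$ and $D$. By (1),
$$C(X)=H(M)-EH(X),\tag{4}$$
so $C$ is Dawid's dependence function.

Let $X=P^Z_\Theta$ be the sampling distribution of the predictand $Z$, and let $M$ be its prior predictive distribution. Neither $M$ nor the law of $X$ depends on the experiment. An experiment yields data $Y$, independent of $Z$ given $\Theta$, so the posterior predictive distribution is $W=E(X\mid Y)$. As in [1], suppose that these distributions lie in $\mathcal P$ and that $EH(X)$ is finite.

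> **Corollary.** For every experiment,
> $$EH(W)=H(M)-C(W)=EH(X)+ED(X,W).\tag{5}$$
> Consequently, the following criteria rank experiments identically:
>
> - least Bayes risk under $L$, or under the scoring rule $S(\cdot,Q)=L(\cdot,a(Q))$;
> - least expected uncertainty $EH(W)$;
> - greatest dependence $C(W)$;
> - least expected discrepancy $ED(X,W)$;
> - least Bayes risk under the estimative loss $D(P^Z_\theta,Q)$.

**Proof.** Apply (c) to the posterior law of $X$:
$$E\{D(X,Q)\mid Y\}=E\{D(X,W)\mid Y\}+D(W,Q).\tag{6}$$
Setting $Q=M$ and averaging gives $C(X)=ED(X,W)+C(W)$. All three terms are finite, since they are nonnegative and $C(X)$ is finite. Now (4), applied to $X$ and to $W$, gives (5).

Given $Y$, the least expected loss under $L$ or $S$ is $H(W)$, so both Bayes risks equal $EH(W)$. By (6), the posterior expected estimative loss is minimised at $Q=W$, so its Bayes risk is $ED(X,W)$. Finally, $H(M)$ and $EH(X)$ in (5) do not depend on the experiment. ∎
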